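\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Ha}{\mathscr{H}}
\renewcommand{\S}{\mathscr{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Hi}{\mathrm{H}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Poisson statistics for Gibbs measures beyond the mean field regime}
\author{Claude}
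\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study $N$ particles with a general positive definite two--body interaction, in an arbitrary external potential, at inverse temperature $\beta=\beta_N$. Poisson local statistics are known when $\beta N$ converges. For a H\"older continuous interaction on a compact manifold, we prove that they hold everywhere as soon as $\beta\to0$, at any speed, with an optimal rate in total variation. For interactions which are only continuous, we show that the optimal condition is that $\beta\log N$ stays bounded. For interactions with a singularity of order $s$ in dimension $n$, we obtain Poisson statistics when $\beta(N\|\rho_N\|_\infty)^{s/n}\log^3N\to0$, where $\rho_N$ is the density of states.
\end{abstract}

\section{Introduction}

When the inverse temperature of a gas of $N$ particles satisfies $\beta N\to\gamma<\infty$, the particles in a microscopic window are asymptotically Poisson. This was shown for $\beta$--ensembles in \cite{BP,NT}. Lambert \cite[Theorem 1.4]{Lam} proved it for a general, possibly singular, kernel $\g$ on a manifold, provided that the mean field free energy has a unique minimizer. His proof uses a law of large numbers which determines the potential $\sum_j\g(x,x_j)$ up to $o(N)$, and this is enough only while $\beta N$ stays bounded.

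Poisson statistics are expected to persist much longer. To our knowledge, the widest range for a general class of kernels is due to Padilla-Garza, Peilen and Thoma \cite{PPT1}. They treat translation invariant kernels with a positive integrable Fourier transform, at almost every point, when $\beta N\to\infty$ and $\beta\sqrt N\to0$. They leave open the expected range, namely $\beta\to0$ at any speed. For the planar Coulomb gas, the same authors reach $\beta\sqrt N\log N\to0$ in \cite{PPT2}, and Thoma \cite{Tho} shows that the limit points are mixed Poisson processes whenever $\beta\to0$. Finer results are available for Coulomb and Riesz gases after averaging over the position of the window \cite{LS,AS}.

In this article we determine the optimal range of temperatures for continuous positive definite kernels. We make no assumption on the potential and we do not average. The condition $\beta\to0$ is sufficient for H\"older kernels (Corollary~\ref{cor:main}), but it is not sufficient for all continuous ones (Theorem~\ref{thm:sharp}). We then extend the method to singular kernels (Theorem~\ref{thm:sing}).

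\subsection{Model}

Let $\X$ be a Riemannian manifold of dimension $n\ge1$ with volume measure $\omega$. The potential $V:\X\to(-\infty,+\infty]$ is any measurable function with $0<\int e^{-V}\d\omega<\infty$. It may depend on $N$, and we set $\S_V=\{V<+\infty\}$. For a symmetric kernel $\g$ and $N\ge2$, the Gibbs measure is
\[
\P_N[\d\x]=\frac{e^{-\Ha_N(\x)}}{Z_N}\,\omega^{\otimes N}(\d\x),\qquad
\Ha_N(\x)=\beta\sum_{i<j}\g(x_i,x_j)+\sum_jV(x_j).
\]
We write $\rho_N^{(k)}$ for the density of $(x_1,\dots,x_k)$, and $\rho_N=\rho_N^{(1)}$. For a Borel set $W\subset\X$, let
\[
m(W)=N\int_W\rho_N\,\d\omega,\qquad \Delta_N(W)=\TV\Big(\sum_{x_j\in W}\delta_{x_j},\ \Pi_W\Big),
\]
where $\Pi_W$ is the Poisson process on $W$ with intensity $N\rho_N\,\omega$ and $\TV$ is the total variation distance between the laws.

\begin{definition}
The gas has \emph{Poisson statistics} if $\Delta_N(W_N)\to0$ for every sequence of Borel sets $W_N$ such that $m(W_N)$ is bounded.
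\end{definition}

The sets $W_N$ may lie in the bulk, at the edge or anywhere else. If $\X=\R^n$ and $\rho_N(E+N^{-1/n}\cdot)$ tends to a constant $\theta$ in $L^1_{\rm loc}$, this property implies that $\sum_j\delta_{N^{1/n}(x_j-E)}$ converges to the homogeneous Poisson process of intensity $\theta$, in total variation on compact sets.

A continuous kernel is \emph{positive definite} if $\g(x,z)=\Phi(x)\cdot\Phi(z)$ for a continuous map $\Phi$ into a separable real Hilbert space. Adding $f(x)+f(z)$ to $\g$ only changes $V$, so conditionally positive definite kernels are included. This is the property by which uniqueness of the minimizer is checked in all the examples of \cite{Lam}. Our results do not cover the other kernels allowed there.

\paragraph{Notation.} The letters $c,C$ denote positive constants, which are universal unless they refer to a fixed kernel or potential. The relative entropy is $\Hi(\cdot|\cdot)$, and $\h^2(\mu,\nu)=\int(\sqrt{\d\mu}-\sqrt{\d\nu})^2$ for finite measures $\mu,\nu$.

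\subsection{Local fluctuations}

Let $\g$ be continuous and positive definite, and let $G$ be the centered Gaussian field with covariance $\g$. Set
\[
\epsilon=\beta\sup_{x\in\S_V}\g(x,x),\qquad w_N=\sup_{x_1,\dots,x_N\in\S_V}\E\max_{j\le N}|G(x_j)| .
\]
The standard bounds on Gaussian maxima give
\begin{equation}\label{width}
\tfrac2\pi\,\epsilon\le\beta w_N^2\le2\epsilon\log(2N).
\end{equation}

\begin{theorem}\label{thm:main}
There are universal constants $c,C$ such that the following holds if $\beta w_N^2\le c$.
\begin{enumerate}
\item[\rm(a)] For all $k\le N$ and $x_1,\dots,x_k\in\S_V$,
\[
e^{-Ck^2\epsilon}\le\frac{\rho_N^{(k)}(x_1,\dots,x_k)}{\rho_N(x_1)\cdots\rho_N(x_k)}\le e^{Ck^2\epsilon}.
\]
\item[\rm(b)] For every Borel set $W$, with $m=m(W)$,
\[
\Delta_N(W)\le C\epsilon(1+m)+m/N .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\g$ be a fixed continuous positive definite kernel. The gas has Poisson statistics in each of the following cases.
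\begin{enumerate}
\item[\rm(i)] $\X$ is compact, $\g$ is H\"older continuous, the potentials $V_N$ are arbitrary and $\beta\to0$.
\item[\rm(ii)] $\X$ is compact, the potentials $V_N$ are arbitrary and $\beta\log N$ is bounded.
\item[\rm(iii)] $\X=\R^n$, $\g$ is bounded and locally H\"older continuous, $\beta\to0$ and $V_N=\beta NV$. Here $V\ge0$ tends to $+\infty$ at infinity, and $0<\int e^{-\kappa V}\d x<\infty$ for some $0<\kappa\le\inf_N\beta N$.
\end{enumerate}
\end{corollary}

Case (iii) gives Poisson statistics in the whole range expected in \cite{PPT1}, for H\"older kernels. By \eqref{width}, the condition $\beta\log N\to0$ is sufficient for every bounded continuous positive definite kernel, on any manifold.

The intensity is expressed through $\rho_N$ because, for arbitrary potentials, there is no limiting density. When $\beta N\to\gamma$, the limit of $\rho_N$ is identified in \cite{Lam}. In general, $\rho_N$ is within $\sqrt\epsilon$ in $L^1$ of the mean field density, see Proposition~\ref{prop:intensity}.

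\subsection{Optimality}

\begin{theorem}\label{thm:sharp}
Let $\X$ be any Riemannian manifold of dimension $n\ge1$.
\begin{enumerate}
\item[\rm(i)] There is a smooth positive definite kernel $0\le\g\le1$ such that, for all $N$, $\beta$ and $m\in[1,N)$, some $V$ and $W$ satisfy $m(W)=m$ and $\Delta_N(W)\ge c\min(1,\beta m)$.
\item[\rm(ii)] If $\beta_N\log N$ is unbounded, there are a continuous positive definite kernel $\g$, independent of $N$, and potentials $V_N$ for which the gas does not have Poisson statistics.
\end{enumerate}
\end{theorem}

Thus the conditions on $\beta$ in Corollary~\ref{cor:main}(i) and (ii) are necessary and sufficient for the respective classes of kernels. Moreover, for H\"older kernels and $\beta\ge1/N$, both the rate $\beta m$ and the window size $m=o(1/\beta)$ given by Theorem~\ref{thm:main} are optimal.

\subsection{Singular interactions}

Let now $\g=\g_1+\g_2$, where $\g_1$ is continuous and positive definite, and $\g_2\ge0$ is symmetric, measurable and finite almost everywhere. Set
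\[
\epsilon=\beta\sup_{x\in\S_V}\g_1(x,x),\qquad
\delta=\beta N\sup_{x\in\S_V}\int\g_2(x,z)\rho_N(z)\,\omega(\d z),\qquad
\Lambda=1+\frac{\log N}{\log(1/\delta)} .
\]

\begin{theorem}\label{thm:sing}
There are universal constants $c,C$ such that, if $\delta\le c$ and $\epsilon\Lambda^2\log N\le c$, then for every Borel set $W$, with $m=m(W)$,
\[
\Delta_N(W)\le C\sqrt{(\epsilon+\delta)m}+(C+m)/N .
\]
\end{theorem}

Say that $\g$ has \emph{order} $s\in(0,n)$ if for every $r\in(0,1]$ it can be decomposed as above, up to an additive constant, with $\g_1(x,x)\le Cr^{-s}$ and $\int\g_2(x,z)\omega(\d z)\le Cr^{n-s}$. The Riesz kernel $|x-z|^{-s}=c_s\int_0^\infty e^{-|x-z|^2/t}t^{-s/2-1}\d t$ has order $s$, as one sees by cutting the integral at $t=r^2$. The same cut in the heat kernel representation shows that the Green function of a compact manifold of dimension $n\ge3$ has order $n-2$. The class is stable under adding a bounded continuous positive definite kernel, and under multiplying by one which is also non--negative. Choosing $r=(1+N\|\rho_N\|_\infty)^{-1/n}$ in Theorem~\ref{thm:sing} gives the following.

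\begin{corollary}\label{cor:sing}
Let $\g$ have order $s$, let the potentials $V_N$ be arbitrary and put $\Gamma_N=\beta(1+N\|\rho_N\|_\infty)^{s/n}$. If $\Gamma_N\log^3N\to0$, then the gas has Poisson statistics.
\end{corollary}

So an upper bound on the density of states is the only input which depends on the model. When $\beta N\to\gamma$, such a bound is \cite[Proposition 2.1]{Lam}, and we recover the results of \cite{Lam} on Riesz gases and on Coulomb gases on compact manifolds, now in total variation. The bound is trivial for an invariant gas on a compact homogeneous space. For Coulomb gases with $V_N=\beta NV$, where $V$ is confining and $C^2$ with $\Delta V$ bounded above, it is given by \cite[Theorem 2]{Tho} when $\inf_N\beta N>2$ and $\beta N^{1-2/n}\le1$. Logarithmic singularities can be treated too. For the Green function of a compact surface, take for $r$ a negative power of $N$: then $\beta\log^2N\to0$ suffices, provided that $\|\rho_N\|_\infty$ grows at most polynomially.

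For Riesz gases, $\Gamma_N$ is of order one in the regime of \cite{LS}, where the interaction survives at the microscopic scale. Corollary~\ref{cor:sing} falls short of this threshold by the factor $\log^3N$, and we do not know the optimal power for general kernels of order $s$.

\paragraph{Method.} We take two independent copies of the gas and exchange particles between them, as in the duplicated variables of Ginibre \cite{Gin}. The exchanges form an Ising model without external field, whatever $V$ is. We prove that this model is subgaussian by means of its sine--Gordon representation. For charge symmetric gases this representation is positive and gives Gaussian bounds directly \cite{FP}. Here it is signed, and we control the negative part with the relaxation method of \cite{MoS} and the Pr\'ekopa--Leindler inequality. Related estimates appear in \cite{MS}, for Ising models with one negative spectral outlier, and in \cite{GSZ}, where another Ising measure is used for vector balancing. The singular part of $\g$ is handled by random clusters, as in \cite{ES}.

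\section{Proof of Theorem~\ref{thm:main}}

\subsection{A Gaussian bound for signed sums}

For vectors $u_1,\dots,u_N$ in a Hilbert space, define
\[
q(y)=2^{-N}\sum_{\sigma\in\{\pm1\}^N}\exp\Big(-\tfrac12\Big|y+\sum_i\sigma_iu_i\Big|^2\Big),\qquad \ell=\sum_i|u_i| .
\]

\begin{proposition}\label{prop:key}
Suppose that the $u_i$ lie in the closed convex hull of a countable symmetric set $\mathcal V$ with
\[
\tau:=\sum_{v\in\mathcal V}e^{-1/(8|v|^2)}\le\tfrac14 .
\]
Then for $y\neq0$, with $j=\lceil(2\ell+2)/|y|\rceil$,
\begin{equation}\label{key}
q(y)\le\Big(1+4\tau-\frac1{3j^2}\Big)q(0)\le2q(0).
\end{equation}
\end{proposition}

\begin{proof}
After projecting $\mathcal V$ on the span of $y$ and the $u_i$, which does not increase $\tau$, we may work in $\R^D$. Let $\Upsilon$ be the standard Gaussian measure, and let $\chi(t)=\1_{|t|\le\pi/2}\cos t$, which is even and log--concave. We compare
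\[
q(y)=\int\cos(\xi\cdot y)\prod_i\cos(\xi\cdot u_i)\,\Upsilon(\d\xi)
\quad\text{with}\quad
\tilde q(y)=\int\cos(\xi\cdot y)\prod_i\chi(\xi\cdot u_i)\,\Upsilon(\d\xi).
\]

\emph{Step 1.} Let $A$ be a closed convex set at distance $d$ from the origin, on which each $\xi\cdot u_i$ stays in an interval of length $1$. We claim that
\begin{equation}\label{cell}
\int_A\prod_i|\cos(\xi\cdot u_i)|\,\Upsilon(\d\xi)\le e^{-d^2/2}\,\tilde q(0).
\end{equation}
On any closed interval of length $1$ we have $|\cos t|\le\chi(t-s)$ for some $s$. Indeed, if the interval contains no zero of the cosine, we take $s\in\pi\Z$. Otherwise we take its midpoint and use $\sin1<\cos\frac12$. It therefore suffices to bound the integral of a function
\[
f(\xi)=\1_A(\xi)\,e^{-|\xi|^2/2}\prod_i\chi(\xi\cdot u_i-s_i).
\]
If $\xi\in A$ and $-\xi'\in A$, then $\frac{\xi-\xi'}2\in A$ has norm at least $d$. With $\zeta=\frac{\xi+\xi'}2$, the parallelogram law and log--concavity give
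\[
\sqrt{f(\xi)f(-\xi')}\le e^{-d^2/2}\,e^{-|\zeta|^2/2}\prod_i\chi(\zeta\cdot u_i).
\]
The Pr\'ekopa--Leindler inequality now yields \eqref{cell}.

\emph{Step 2.} For a word $\mathbf v=(v_1,\dots,v_l)$ of nonzero vectors of $\mathcal V$, put $b_k=\frac12\sum_{i\le k}v_i/|v_i|^2$ and
\[
A_{\mathbf v}=\big\{\xi:\ (\xi-b_{k-1})\cdot v_k\ge\tfrac12\ \text{ for }1\le k\le l,\quad|(\xi-b_l)\cdot u_i|\le\tfrac12\ \text{ for all }i\big\}.
\]
This set is closed and convex. The inequality $(\xi-b_{k-1})\cdot v_k\ge\frac12$ implies
\begin{equation}\label{descent}
|\xi-b_k|^2\le|\xi-b_{k-1}|^2-\frac1{4|v_k|^2}.
\end{equation}
Hence $A_{\mathbf v}$ is at squared distance at least $\sum_k(4|v_k|^2)^{-1}$ from the origin.

Given $\xi$, choose $v_1,v_2,\dots\in\mathcal V$ successively with $(\xi-b_{k-1})\cdot v_k>\frac12$, for as long as this is possible. Since $\tau\le\frac14$, all vectors of $\mathcal V$ have norm at most $1$, so by \eqref{descent} the procedure stops after some number $l$ of steps. Then $(\xi-b_l)\cdot v\le\frac12$ on $\mathcal V$, hence on its closed convex hull, and so $\xi\in A_{\mathbf v}$. If $\max_i|\xi\cdot u_i|>\pi/2$, then $l\ge1$. Summing \eqref{cell} over all nonempty words, we obtain
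\begin{equation}\label{compare}
\sup_y|q(y)-\tilde q(y)|\le\eta\,\tilde q(0),\qquad\eta=\sum_{l\ge1}\tau^l\le\tfrac43\tau\le\tfrac13 .
\end{equation}

\emph{Step 3.} Since $|jy|\ge2\ell+2$, we have $q(jy)\le e^{-(\ell+2)^2/2}\le e^{-2}q(0)$. By \eqref{compare}, this gives $\tilde q(jy)\le\frac23\tilde q(0)$. The inequality $1-\cos jt\le j^2(1-\cos t)$ then shows that $\tilde q(y)\le(1-\frac1{3j^2})\tilde q(0)$. Using \eqref{compare} again,
\[
\frac{q(y)}{q(0)}\le\frac{1-1/(3j^2)+\eta}{1-\eta}\le1+3\eta-\frac1{3j^2}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:subg}
In the setting of Proposition~\ref{prop:key}, let $S=\sum_i\sigma_iu_i$, where the law of $\sigma$ is proportional to $e^{-|S|^2/2}$. Then for all $y$,
\[
\E(y\cdot S)^2\le6|y|^2,\qquad\Big|\log\frac{q(y)}{q(0)}\Big|\le3|y|^2,\qquad|\nabla\log q(y)|\le13|y| .
\]
\end{lemma}

\begin{proof}
By symmetry, $\log\frac{q(y)}{q(0)}=\psi(y)-\frac12|y|^2$, where $\psi(y)=\log\E\cosh(y\cdot S)\ge0$ is convex. By \eqref{key}, $\psi(y)\le\log2+\frac12|y|^2$. For $t\in[0,1]$ we have $\cosh(ta)-1\le t^2(\cosh a-1)$, so $\psi(y)\le(2\sqrt e-1)|y|^2$ when $|y|\le1$. Thus $\psi(y)\le3|y|^2$ for all $y$, which gives the first two bounds. For a unit vector $e$, convexity gives $|y|\,e\cdot\nabla\psi(y)\le\psi(y+|y|e)\le12|y|^2$, and the third bound follows.
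\end{proof}

To verify the hypothesis of Proposition~\ref{prop:key}, we use the following form of Talagrand's majorizing measure theorem (\cite{Tal}, see also \cite[Section 12.1]{LT}). If $T$ is a finite subset of a Euclidean space and $w=\int\max_{t\in T}|\xi\cdot t|\,\Upsilon(\d\xi)$, then $T$ lies in the closed convex hull of some vectors $\pm v_k$, $k\ge1$, with $|v_k|\le Cw/\sqrt{\log(k+1)}$. For these vectors $\tau\le2\sum_k(k+1)^{-c/w^2}$, which is at most $\frac14$ when $w$ is below a universal constant.

\subsection{Factorization of the correlation functions}

For $\x,\x'\in\S_V^N$, set $u_i=\sqrt{\beta/2}\,(\Phi(x_i)-\Phi(x_i'))$. Let $T_i$ be the map which exchanges $x_i$ and $x_i'$. It changes the sign of $u_i$. We have
\[
\beta\sum_{i<j}\g(x_i,x_j)=\frac\beta2\Big|\sum_i\Phi(x_i)\Big|^2-\frac\beta2\sum_i\g(x_i,x_i),
\]
so the parallelogram law gives
\begin{equation}\label{dup}
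e^{-\Ha_N(\x)-\Ha_N(\x')}=F(\x,\x')\,e^{-\frac12|\sum_iu_i|^2},
\end{equation}
where $F$ is invariant under every $T_i$. Moreover $|u_i|^2\le2\epsilon$ and $\int\max_i|\xi\cdot u_i|\,\d\Upsilon\le\sqrt{2\beta}\,w_N$. Hence, if $\beta w_N^2\le c$, Lemma~\ref{lem:subg} applies to every subfamily $(u_i)_{i\in J}$, for all $\x,\x'$. We write $q_J$ for the corresponding function. Note also that $\epsilon\le C$ by \eqref{width}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $J=\{k+1,\dots,N\}$. Averaging \eqref{dup} over the exchanges with indices in $J$, we get
\[
\rho_N^{(k)}(x_1,\dots,x_k)\,\rho_N^{(k)}(x_1',\dots,x_k')=Z_N^{-2}\int F\,q_J(u_1+\dots+u_k)\prod_{i\in J}\omega(\d x_i)\omega(\d x_i').
\]
The exchange $T_1$ moves the argument of $q_J$ by at most $2\sqrt{2\epsilon}$, inside the ball of radius $k\sqrt{2\epsilon}$. By Lemma~\ref{lem:subg}, for all $\z,\z'\in\S_V^{k-1}$,
\[
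e^{-Ck\epsilon}\le\frac{\rho_N^{(k)}(x_1,\z)\,\rho_N^{(k)}(x_1',\z')}{\rho_N^{(k)}(x_1',\z)\,\rho_N^{(k)}(x_1,\z')}\le e^{Ck\epsilon}.
\]
Multiply by the denominator and integrate over $x_1'$ and $\z'$. This shows that $\rho_N^{(k)}(x_1,\z)$ is within a factor $e^{Ck\epsilon}$ of $\rho_N(x_1)\rho_N^{(k-1)}(\z)$, and we conclude by induction on $k$.
\end{proof}

\subsection{Convergence in total variation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemma~\ref{lem:swap}, it suffices to bound the quantity $\mathcal D$ defined there, for $Q=\P_N$. Let $(\x,\x')$ have law $\P_N^{\otimes2}$. Take independent uniform signs $\sigma_i$, and let $(\z,\z')$ be obtained from $(\x,\x')$ by applying $T_i$ whenever $\sigma_i=-1$. From now on the $u_i$ are computed from $(\z,\z')$. By \eqref{dup}, the conditional law $\pi$ of $\sigma$ given $(\z,\z')$ is proportional to $e^{-\frac12|\sum_i\sigma_iu_i|^2}$.

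Let $I=\{i:z_i\in W\text{ or }z_i'\in W\}$ and $y=\sum_{i\in I}\sigma_iu_i$. The marginal of $\pi$ on $\sigma_I$ is proportional to $q_{I^c}(y)$. In the notation of Lemma~\ref{lem:swap}, $(\bar\x,\bar\x')$ is a function of $(\z,\z',\sigma_I)$. Exchanging its $i$th coordinates amounts to flipping $\sigma_i$ if $i\in I$, and has no effect otherwise. Since $\h$ decreases under taking images, \eqref{hell} and Lemma~\ref{lem:subg} give
\[
\mathcal D\le\frac12\,\E\sum_{i\in I}\log^2\frac{q_{I^c}(y-2\sigma_iu_i)}{q_{I^c}(y)}\le C\,\E\big[|I|\,\epsilon\,(\epsilon+|y|^2)\big].
\]
For $i\neq j$, the marginal of $\pi$ on $(\sigma_i,\sigma_j)$ is proportional to $q_{\{i,j\}^c}(\sigma_iu_i+\sigma_ju_j)$. So $|\E_\pi\sigma_i\sigma_j|\le C\epsilon$ by Lemma~\ref{lem:subg}, and therefore $\E_\pi|y|^2\le C(|I|\epsilon+|I|^2\epsilon^2)$. This gives
\[
\mathcal D\le C\,\E\big[(|I|\epsilon)^2+(|I|\epsilon)^3\big].
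\]
Now $|I|$ is at most the total number of points of $\x$ and $\x'$ in $W$. Part (a) bounds the factorial moments of these counts, so that $\E|I|^k\le C(1+m)^k$ for $k\le3$. If $\epsilon(1+m)\le1$, we conclude that $\mathcal D\le C\epsilon^2(1+m)^2$. Otherwise the claim is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In case (i), $w_N$ is bounded by Dudley's entropy bound. In case (ii), for any $a>0$ the compact set $\Phi(\X)$ has a finite $a$--net, so $w_N\le C_a+a\sqrt{2\log(2N)}$. Thus $w_N^2=o(\log N)$. In both cases $\beta w_N^2\to0$ and Theorem~\ref{thm:main} applies.

In case (iii), let $\theta=\beta N$. For those $N$ with $\theta\le\log N$, we use \eqref{width}. For the others, note that the conditional density of $x_1$ given the other particles is at most $e^{2\theta\|\g\|_\infty}e^{-\theta V}/\int e^{-\theta V}$. Hence, for a large fixed $R$, we have $\P_N[|x_1|>R]\le Ce^{-3\theta}\le CN^{-3}$. Conditioning all the particles to lie in $\{|x|\le R\}$ changes $\P_N$ by $O(N^{-2})$ and $N\rho_N$ by $O(N^{-1})$ in total variation. The conditioned measure is a Gibbs measure whose potential is infinite outside the ball. For it $w_N$ is bounded, and Theorem~\ref{thm:main} applies.
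\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}[Proof of (i)]
Take two small balls $W,W'$ with disjoint closures, and a smooth function $0\le f\le1$ equal to $1$ on $W$ and to $0$ on $W'$. Let $\g(x,z)=f(x)f(z)$, and let $V$ be constant on each ball and infinite elsewhere. The number $k$ of particles in $W$ has a law proportional to $\binom Nka^ke^{-\beta k^2/2}$, where $a>0$ can be tuned so that the mean is $m$. Let $\varphi(k)\in[-\infty,\infty)$ be the logarithm of its density with respect to the Poisson law of mean $m$. Then $\varphi(k)+\beta k^2/2$ is concave.

Each interval $[m+i\sqrt m,m+(i+1)\sqrt m)$, $i=0,2,4$, has Poisson probability at least $c$. If $k_1<k_2<k_3$ are taken in these three intervals, concavity gives $\varphi(k_2)\ge\min(\varphi(k_1),\varphi(k_3))+\beta m/2$. So $|\varphi|\ge\beta m/4$ throughout one of the intervals, which proves the claim.
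\end{proof}

For (ii), we use the fact that the mean height of a large discrete Gaussian interface is pinned near the integers. We tune the interface so that two heights coexist, and we couple it to one more site.

\begin{proof}[Proof of (ii)]
\emph{Step 1: a model with finitely many sites.} For large $N$, let
\[
\epsilon=\frac{160}{\log N},\qquad\zeta=e^{-2\pi^2/\epsilon},\qquad L=\lceil\zeta^{-2}\rceil,\qquad R=L^3,\qquad R'=N-LR .
\]
Since $16\pi^2<160$, we have $R'\ge R$. In $\R^{L+1}$ with basis $e_0,\dots,e_L$, let $P$ be the orthogonal projection on the hyperplane orthogonal to $\epsilon^{-1/2}e_0+\epsilon^{1/2}\sum_{a\ge1}e_a$. The sites $a=0,1,\dots,L$ carry the vectors $\phi_a=\sqrt\epsilon\,Pe_a$, and a last site $\infty$ carries $\phi_\infty=0$. Two particles at sites $a$ and $b$ have interaction energy $\phi_a\cdot\phi_b$.

Write the occupation numbers as $k$ at site $0$, as $R+j_a$ at site $a\in\{1,\dots,L\}$, and as $R'+j_\infty$ at site $\infty$, so that $j_\infty=-k-\sum_{a=1}^Lj_a$. Linear terms in the exponent can be absorbed in the potential. We can therefore choose the potential so that the law of $(k,j_1,\dots,j_L)$ is proportional to
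\begin{equation}\label{sites}
B\cdot\frac1{k!}\exp\Big(-\frac12\Big|P\Big(\frac{b_k}{\sqrt\epsilon}e_0+\sqrt\epsilon\sum_{a=1}^Lj_ae_a\Big)\Big|^2\Big),\qquad b_k=\frac12+\epsilon k .
\end{equation}
Here $B=B_{R'}(j_\infty)\prod_{a=1}^LB_R(j_a)$, where $B_R(j)=R^jR!/(R+j)!$ for $j\ge-R$ and $B_R(j)=0$ otherwise. Note that $1-j^2/R\le B_R(j)\le1$.

\emph{Step 2: the law without the factor $B$.} Up to a constant, the exponential in \eqref{sites} equals
\[
\int_\R\exp\Big(-\frac\epsilon2\sum_{a=1}^L(j_a-t)^2-\frac{(t-b_k)^2}{2\epsilon}\Big)\d t .
\]
If we drop $B$ and sum over $(j_a)\in\Z^L$, the weight of $k$ is thus proportional to
\[
\frac1{k!}\int_{-1/2}^{1/2}\Theta(t)^L\,\Psi(b_k-t)\,\d t,\qquad
\Theta(t)=\sum_{j\in\Z}e^{-\epsilon(j-t)^2/2},\quad\Psi(b)=\sum_{l\in\Z}e^{-(l-b)^2/(2\epsilon)} .
\]
By Poisson summation, $\Theta(t)$ is proportional to $\sum_l\zeta^{l^2}\cos(2\pi lt)$. Hence $\log(\Theta(0)/\Theta(t))$ lies between $c\zeta t^2$ and $C\zeta t^2$ for $|t|\le\frac12$. The probability density proportional to $\Theta^L$ on this interval is then at most $C\zeta^{-1/2}e^{-ct^2/\zeta}$. Since $|(\log\Psi)'|\le C/\epsilon$ and $\sqrt\zeta/\epsilon\to0$, the weight of $k$ is proportional to
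\[
(1+o(1))\,\frac{\Psi(b_k)}{k!\,\Psi(b_0)},
\]
uniformly in $k$. The ratio $\Psi(b_k)/\Psi(b_0)$ is at most $e^{Ck}$, and it tends to $\cosh(k/2)$ because only the terms $l=0,1$ contribute. So the law of $k$ converges, with all its moments, to the law proportional to $\cosh(k/2)/k!$. This limit is not a Poisson law.

\emph{Step 3: the factor $B$ is negligible.} Consider the joint law of $(k,(j_a),t)$ without $B$. Given $k$ and the fractional part of $t$, the variable $t$ is a discrete Gaussian with $\E(t-b_k)^2\le C$. Given $(k,t)$, the $j_a$ are discrete Gaussians with $\E(j_a-t)^2\le C/\epsilon$. Hence $\E j_a^2\le C/\epsilon$ and $\E j_\infty^2\le CL^2/\epsilon$, so that $\E(1-B)\le C/(\epsilon L)\to0$. As $0\le B\le1$, the conclusion of Step 2 also holds for \eqref{sites}. Site $0$ therefore has a bounded mean occupation, and its occupation number stays at a positive distance from all Poisson laws.

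\emph{Step 4: a single continuous kernel.} Choose a subsequence along which $\beta_N\log N\to\infty$. For each $N$ in it, assign a small ball of $\X$ to each site, in such a way that the doubled balls, over all sites and all such $N$, are disjoint. Let $\Phi=\phi_a/\sqrt{\beta_N}$ on the ball of site $a$, and extend it by a continuous cutoff to $0$ outside the doubled ball, using orthogonal subspaces for different $N$. The part of $\Phi$ attached to $N$ has squared norm at most $160/(\beta_N\log N)\to0$, so $\Phi$ is continuous. Let $V_N$ be a suitable constant on each ball attached to $N$, and $+\infty$ elsewhere. The occupation numbers of the balls then have the law \eqref{sites}, which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:sing}}

We may assume that $N$ exceeds a universal constant. Let $\Phi$ represent $\g_1$, and put $\phi=\sqrt\beta\,\Phi$, $K=\beta\g_2$ and $\rho=\rho_N\omega$. All points below lie in $\S_V$, so that $|\phi|^2\le\epsilon$ and $\int K(x,\cdot)\,\d\rho\le\delta/N$. For a probability measure $\lambda$, a vector $y$ and $0\le l\le N$, let
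\[
p_l(y)=\int\exp\Big(-\tfrac12|Y_l-y|^2-\sum_{i<j\le l}K(x_i,x_j)\Big)\lambda^{\otimes l}(\d\x),\qquad Y_l=\sum_{i\le l}\phi(x_i).
\]
We write $Y=Y_N$. Let $Q_{\lambda,y}$ be the probability measure on $\X^N$ obtained by normalizing the integrand of $p_N(y)$, and let $\rho_{\lambda,y}$ be its first marginal.

To control the clusters created by $K$, we need bounds on the marginals of all orders, whereas $\delta$ involves only the first one. Such bounds come for free when $y$ maximizes $p_N$. We will show that $\P_N$ is very close to a measure of this kind.

\subsection{Estimates for the marginals}

The function $p_l$ is weakly sequentially upper semicontinuous and vanishes at infinity, so it attains its maximum $p_l^*$. At a maximum point, $y$ is the mean of $Y_l$, and in particular $|y|\le N$.

\begin{lemma}\label{lem:marg}
\begin{enumerate}
\item[\rm(i)] Let $\lambda\le9\rho$. If $p_N(y)\ge p_N^*/2$, then for every $k$ the $k$th marginal of $Q_{\lambda,y}$ is at most $(20\rho)^{\otimes k}$. If $p_N(y)=p_N^*$, then $|\log(\d\rho_{\lambda,y}/\d\lambda)|\le1$.
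\item[\rm(ii)] We have $\P_N=Q_{\lambda_0,y_0}$ with $|y_0|\le N$ and $|\log(\d\rho/\d\lambda_0)|\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that for any $\lambda$, if $y$ is the mean of $Y$ under $Q_{\lambda,y}$, then
\begin{equation}\label{lower}
\log\frac{\d\rho_{\lambda,y}}{\d\lambda}(x)\ge-2\epsilon-N\int K(x,\cdot)\,\d\rho_{\lambda,y}.
\end{equation}
Replacing $x_1$ by $x$ and using $K\ge0$, we see that this density is at least
\[
\E_{Q_{\lambda,y}}\exp\Big((\phi(x_1)-\phi(x))\cdot(Y-y)-2\epsilon-\sum_{j\ge2}K(x,x_j)\Big).
\]
Here $\E\,\phi(x)\cdot(Y-y)=0$ and, by exchangeability, $\E\,\phi(x_1)\cdot(Y-y)=\frac1N\E|Y-y|^2\ge0$. So \eqref{lower} follows from Jensen's inequality.

(i) Let $y^*$ maximize $p_{l-1}$, and let $\E$ refer to the corresponding measure on $l-1$ particles. By Jensen's inequality,
\[
\frac{p_l(y^*)}{p_{l-1}^*}=\E\int\exp\Big(-\phi(x)\cdot(Y_{l-1}-y^*)-\tfrac12|\phi(x)|^2-\sum_{j<l}K(x,x_j)\Big)\lambda(\d x)\ge e^{-\epsilon/2-9\delta}.
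\]
Thus $p_{N-k}^*\le e^{k(\epsilon/2+9\delta)}p_N^*$. The density of the $k$th marginal of $Q_{\lambda,y}$ with respect to $\lambda^{\otimes k}$ is at most $p_{N-k}(y-Y_k)/p_N(y)\le p^*_{N-k}/p_N(y)$. As $\epsilon$ and $\delta$ are small, this gives both upper bounds. The lower bound follows from \eqref{lower}.

(ii) Take $y_0=\E_{\P_N}Y$ and $\lambda_0$ proportional to $e^{-V+|\phi|^2/2-y_0\cdot\phi}\omega$. Then $\P_N=Q_{\lambda_0,y_0}$, and \eqref{lower} gives $\lambda_0\le e^{2\epsilon+\delta}\rho\le9\rho$. As a function of $x_1$, the quantity $\frac12|Y-y_0|^2$ oscillates by at most $5N\epsilon$. Also $\int e^{-\sum_{j\ge2}K(x,x_j)}\lambda_0(\d x)\ge e^{-9\delta}$ by Jensen's inequality. So the conditional density of $x_1$ given the other particles, with respect to $\lambda_0$, is at most $e^{5N\epsilon+9\delta}\le e^N$.
\end{proof}

\subsection{Exchanging clusters}\label{sect:clusters}

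Fix $\lambda\le9\rho$ and $y,y'$ with $p_N(y),p_N(y')\ge p_N^*/2$. Sample $(\x,\x')$ from $Q_{\lambda,y}\otimes Q_{\lambda,y'}$. Then, independently for each ordered pair $i\neq j$, open the bond $(i,j)$ with probability $1-e^{-K(x_i,x_j')}$. Let $\mathcal B$ be the set of open bonds and $\Q$ the law of $(\x,\x',\mathcal B)$. A \emph{cluster} is a connected component of $\{1,\dots,N\}$, with orientations ignored. To \emph{flip} a cluster $A$ is to exchange $x_i$ and $x_i'$ for all $i\in A$ and to reverse the bonds in $A$. This changes the sign of
\[
U_A=2^{-1/2}\sum_{i\in A}(\phi(x_i)-\phi(x_i')).
\]
By the parallelogram law,
\begin{equation}\label{FK}
p_N(y)p_N(y')\,\Q=\exp\Big(-\tfrac12\Big|z+\sum_AU_A\Big|^2\Big)\,\mathcal M,\qquad z=\frac{y'-y}{\sqrt2}.
\end{equation}
Here $\mathcal M$ has the following density with respect to $\lambda^{\otimes2N}$ and the counting measure:
\[
e^{-\frac14|Y+Y'-y-y'|^2}\,e^{-\sum_{i<j}[K(x_i,x_j)+K(x_i',x_j')]-\sum_{i\neq j}K(x_i,x_j')}\prod_{(i,j)\in\mathcal B}\big(e^{K(x_i,x_j')}-1\big).
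\]
The measure $\mathcal M$ is invariant under flips, and it depends on $y,y'$ only through $y+y'$.

Let $M=\lceil300\Lambda\rceil$, and let $\mathcal G$ be the event that all clusters have fewer than $M$ elements. There are at most $(2eN)^M$ trees with $M$ vertices in $\{1,\dots,N\}$ and oriented edges. Use $1-e^{-K}\le K$ and Lemma~\ref{lem:marg}(i), and integrate out the leaves one by one. This shows that each such tree is open with probability at most $20^{2M}(\delta/N)^{M-1}$. For small $\delta$ we obtain
\begin{equation}\label{bad}
\Q[\mathcal G^c]\le CN(C\delta)^{M-1}\le CN\delta^{(M-1)/2}\le N^{-100}.
\end{equation}
On $\mathcal G$ we have $|U_A|^2\le2\epsilon M^2$. Since $\epsilon\Lambda^2\log N\le c$, Proposition~\ref{prop:key} applies on $\mathcal G$ to the family $(U_A)$, with $\mathcal V=\{\pm U_A\}$ and
\begin{equation}\label{tau}
\tau\le2Ne^{-1/(16\epsilon M^2)}\le N^{-100},\qquad\ell\le N .
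\end{equation}

\begin{lemma}\label{lem:unique}
If $\lambda\le9\rho$ and $p_N(y),p_N(y')\ge(1-N^{-50})p_N^*$, then $|y-y'|\le N^{-20}$.
\end{lemma}

\begin{proof}
Assume that $y\ne y'$, and let $q$ be the function associated with the family $(U_A)$. Averaging \eqref{FK} over the flips gives
\[
p_N(y)p_N(y')\,\Q[\mathcal G]=\int_{\mathcal G}q(z)\,\d\mathcal M,\qquad p_N\Big(\frac{y+y'}2\Big)^2=\int q(0)\,\d\mathcal M .
\]
Let $j=\lceil(2N+2)/|z|\rceil$. By \eqref{key}, \eqref{bad} and \eqref{tau},
\[
(1-N^{-50})^2(1-N^{-100})\le1+4N^{-100}-\frac1{3j^2}.
\]
Hence $j\ge N^{25}/3$, and so $|z|\le CN^{-24}$.
\end{proof}

\subsection{Comparison with the Gibbs measure}

\begin{proposition}\label{prop:match}
There are $\lambda\le9\rho$ and a maximum point $y$ of $p_N$ such that $\|\rho_{\lambda,y}-\rho\|_1\le N^{-9}$ and $\TV(Q_{\lambda,y},\P_N)\le N^{-3}$.
\end{proposition}

\begin{proof}
For a measurable function $v$ with $|v|\le1$, let $\lambda_v=e^v\rho/\int e^v\d\rho$, so that $\lambda_v\le9\rho$. Define
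\[
\mathcal J(v,y)=\frac1N\log\int e^{-\frac12|Y-y|^2-\sum_{i<j}K(x_i,x_j)+\sum_iv(x_i)}\,\d\rho^{\otimes N}-\int v\,\d\rho,
\]
and $\mathcal J(v)=\max_y\mathcal J(v,y)$. The function $\mathcal J(\cdot,y)$ is convex, and its derivative in the direction $f$ is $\int f\,\d(\rho_{\lambda_v,y}-\rho)$. In particular $\mathcal J$ is bounded on $\{|v|\le1\}$. Choose $v$ with $\mathcal J(v)\le\inf\mathcal J+N^{-80}$, let $y$ be a maximum point for $\lambda_v$, and put $\tilde\rho=\rho_{\lambda_v,y}$.

By Lemma~\ref{lem:marg}(i), the function $\tilde v=\log(\d\lambda_v/\d\tilde\rho)$ satisfies $|\tilde v|\le1$. The difference $f=\tilde v-v$ equals $\log(\d\rho/\d\tilde\rho)$ up to a constant, so Pinsker's inequality gives
\[
\int f\,\d(\tilde\rho-\rho)=-\Hi(\tilde\rho|\rho)-\Hi(\rho|\tilde\rho)\le-\|\tilde\rho-\rho\|_1^2 .
\]
Let $t=N^{-60}$ and $v'=v+tf$, so that $|v'|\le1$. Let $y'$ be a maximum point for $\lambda_{v'}$. As $|\mathcal J(v',\cdot)-\mathcal J(v,\cdot)|\le4t$, we have $p_N(y')\ge e^{-8Nt}p_N^*$ for the measure $\lambda_v$. Lemma~\ref{lem:unique} gives $|y-y'|\le N^{-20}$. The logarithm of the density of $Q_{\lambda_{v'},y'}$ with respect to $Q_{\lambda_v,y}$ is therefore $O(N^{-19})$. By convexity,
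\[
-N^{-80}\le\mathcal J(v',y')-\mathcal J(v,y')\le t\int f\,\d(\rho_{\lambda_{v'},y'}-\rho)\le t\big(CN^{-19}-\|\tilde\rho-\rho\|_1^2\big).
\]
This proves the first claim with $\lambda=\lambda_v$.

Let $Q=Q_{\lambda,y}$. By Lemma~\ref{lem:marg}(ii), $\log(\d\P_N/\d Q)$ equals $\sum_if_0(x_i)$ up to a constant, where $f_0=\log(\d\lambda_0/\d\lambda)+(y_0-y)\cdot\phi$ satisfies $|f_0|\le4N$. Hence
\[
\Hi(\P_N|Q)+\Hi(Q|\P_N)=N\int f_0\,\d(\rho-\tilde\rho)\le4N^{-7},
\]
and the second claim follows from Pinsker's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
We apply Lemma~\ref{lem:swap} to the measure $Q=Q_{\lambda,y}$ of Proposition~\ref{prop:match}, and we use Section~\ref{sect:clusters} with $y'=y$. Let $\mathcal W$ be the event that $x_1\in W$ or $x_1'\in W$, and let $\mathcal G_1$ be the event that $\mathcal G$ holds and $\{1\}$ is a cluster. Both events are invariant under flips. Lemma~\ref{lem:marg}(i), a union bound over the bonds at $1$ and \eqref{bad} give
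\[
\Q[\mathcal W]\le Cm/N,\qquad\Q[\mathcal W\setminus\mathcal G_1]\le C\delta m/N+N^{-100}.
\]
The measure $Q_W^{\otimes2}$ is an image of $\Q$. Since $\h^2$ is subadditive, we may bound $\h^2(Q_W^{\otimes2},T_1Q_W^{\otimes2})$ by splitting $\Q$ over three events.

The event $\mathcal W^c$ contributes $0$, and the event $\mathcal W\setminus\mathcal G_1$ contributes at most twice its probability. On $\mathcal W\cap\mathcal G_1$, the exchange $T_1$ is the flip of the cluster $\{1\}$. By \eqref{FK}, it multiplies the density of $\Q$ by $\exp(2U_{\{1\}}\cdot S-2|U_{\{1\}}|^2)$, where $S=\sum_AU_A$. Given the orbit of the configuration under flips, $S$ has the law described in Lemma~\ref{lem:subg}. As $|U_{\{1\}}|^2\le2\epsilon$, that lemma and \eqref{hell} show that this event contributes at most $C\epsilon\,\Q[\mathcal W]$. By exchangeability,
\[
\mathcal D\le C(\epsilon+\delta)m+2N^{-99}.
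\]
Finally, by Proposition~\ref{prop:match}, replacing $Q$ by $\P_N$ and the intensity $N\rho_{\lambda,y}$ by $N\rho$ costs $O(N^{-3})$ in total variation.
\end{proof}

\appendix
\section{Appendix}

\subsection{A criterion for Poisson approximation}

Let $T$ be an involution and $\mu$ a finite measure equivalent to $T\mu$. The inequality $(\sqrt a-\sqrt b)^2\le\frac14(a+b)\log^2(a/b)$ gives
\begin{equation}\label{hell}
\h^2(\mu,T\mu)\le\frac12\int\log^2\frac{\d T\mu}{\d\mu}\,\d\mu .
\end{equation}

\begin{lemma}\label{lem:swap}
Let $Q$ be an exchangeable probability measure on $\X^N$ with first marginal $\nu$, absolutely continuous with respect to $\nu^{\otimes N}$. For a Borel set $W$, put $\bar x=x$ if $x\in W$ and $\bar x=*$ otherwise, and let $Q_W$ be the law of $\bar\x=(\bar x_1,\dots,\bar x_N)$. With $T_i$ the exchange of the $i$th coordinates of two configurations, set
\[
\mathcal D=\sum_{i=1}^N\h^2\big(Q_W^{\otimes2},T_iQ_W^{\otimes2}\big).
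\]
Then under $Q$, the process $\sum_{x_j\in W}\delta_{x_j}$ is within $\sqrt{\mathcal D}+\nu(W)$ in total variation of the Poisson process on $W$ with intensity $N\nu$.
\end{lemma}

\begin{proof}
Let $\bar\nu$ be the law of $\bar x_1$ and $f=\d Q_W/\d\bar\nu^{\otimes N}$. Let $b,b'$ be independent copies of $(\bar x_2,\dots,\bar x_N)$, and let $f_b$ be the conditional density of $\bar x_1$ given $b$, with respect to $\bar\nu$. Then $\E f_{b'}=1$. By the Efron--Stein inequality and the convexity of $\h^2$,
\[
\TV(Q_W,\bar\nu^{\otimes N})^2\le1-\Big(\int\sqrt f\,\d\bar\nu^{\otimes N}\Big)^2\le N\,\E\,\mathrm{Var}_{\bar\nu}\big(\sqrt{f_b}\big)\le N\,\E\,\h^2(f_b,1)\le N\,\E\,\h^2(f_b,f_{b'}).
\]
With $a=\int\sqrt{f_bf_{b'}}\,\d\bar\nu\in[0,1]$, we have
\[
\E\,\h^2(f_b,f_{b'})=2\,\E(1-a)\le2\,\E(1-a^2)=\h^2\big(Q_W^{\otimes2},T_1Q_W^{\otimes2}\big).
\]
So $\TV(Q_W,\bar\nu^{\otimes N})\le\sqrt{\mathcal D}$. Under $\bar\nu^{\otimes N}$, the points in $W$ form a binomial process. Given the number of points, it has the same law as the Poisson process. The laws of the two counts are within $\nu(W)$ of each other by \cite{BH}.
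\end{proof}

\subsection{The intensity}

\begin{proposition}\label{prop:intensity}
Let $\g$ be continuous and positive definite with $\epsilon<\infty$. Let $\mu_N$ be a probability density proportional to $\exp\big(-V-\beta N\int\g(\cdot,z)\mu_N(z)\omega(\d z)\big)$. Then $\Hi(\rho_N|\mu_N)\le\epsilon/2$, and hence $\|\rho_N-\mu_N\|_1\le\sqrt\epsilon$.
\end{proposition}

\begin{proof}
Let $\bar\Phi=\int\Phi\,\mu_N\,\d\omega$. The measure $\P_N$ is proportional to $e^{-F}\mu_N^{\otimes N}$, where
\[
F=\frac\beta2\Big|\sum_i(\Phi(x_i)-\bar\Phi)\Big|^2-\frac\beta2\sum_i|\Phi(x_i)|^2\ge-\frac{N\epsilon}2 .
\]
Since $\int F\,\d\mu_N^{\otimes N}\le0$, Jensen's inequality gives $\int e^{-F}\d\mu_N^{\otimes N}\ge1$. Therefore $N\Hi(\rho_N|\mu_N)\le\Hi(\P_N|\mu_N^{\otimes N})\le N\epsilon/2$.
\end{proof}

Suppose that $\X=\R^n$, that the gas has Poisson statistics, that $\epsilon\to0$ and that $\mu_N\to\mu$ in $L^1$. By Fubini's theorem, $\rho_N(E+N^{-1/n}\cdot)\to\mu(E)$ in $L^1_{\rm loc}$, in measure with respect to $E$. In that sense, the local process at $E$ converges to the homogeneous Poisson process of intensity $\mu(E)$. We do not claim this identification of the intensity at every point.

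\end{document}
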